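\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ls}{L_{\mathrm{Small}}}
\newcommand{\Ll}{L_{\mathrm{Large}}}

\title[Maximal inequalities for MT series]{A short proof of the maximal inequalities for Malmquist-Takenaka series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A20, 42A50}
\keywords{Malmquist-Takenaka system, Carleson's theorem, dyadic shift}

\begin{document}

\begin{abstract}
We give a short proof of Mnatsakanyan's upper and lower bounds for the maximal partial sum operator of Malmquist-Takenaka series. No form of Carleson's theorem is assumed. Its place is taken by two elementary lemmas about dyadic averages. The proof also gives the sharp bound for $1<p<2$ when the zeros lie in a compact disc, and all exponents $1<p<\infty$ when they lie in a non-tangential region.
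\end{abstract}

\maketitle

\section{Introduction}

The Taylor series of a function in the Hardy space $H^2(\T)$ is its expansion along the nested subspaces $z^nH^2$. The zeros of $z^n$ can be moved from the origin to arbitrary points $a_1,a_2,\dots$ of the unit disc. This leads to the Blaschke products and to the orthonormal Malmquist-Takenaka (MT) system
\[
B_n(z)=\prod_{j=1}^n\frac{z-a_j}{1-\overline{a_j}z},\qquad
\phi_n(z)=B_n(z)\frac{\sqrt{1-|a_{n+1}|^2}}{1-\overline{a_{n+1}}z},\qquad n\ge0 .
\]
We give $\T$ its normalized measure and put
\[
S_Nf:=\sum_{n=0}^{N-1}\langle f,\phi_n\rangle\phi_n,\qquad Tf:=\sup_{N\ge1}|S_Nf| .
\]
If $\sum(1-|a_n|)=\infty$ and $f\in H^p$ with $1<p<\infty$, then $S_Nf\to f$ in norm; see Coifman and Peyri\`ere \cite{CP}. An $L^p$ bound for $T$ then yields convergence almost everywhere. For $a_n\equiv0$ such a bound is the Carleson-Hunt theorem \cite{Car,Hunt}.

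Mnatsakanyan \cite{M} estimated $T$ for two classes of sequences. We prove both of his theorems, in the following stronger forms.

\begin{theorem}\label{compact}
Let $0<r<1$ and $R:=1+\log\frac1{1-r}$. If $|a_n|\le r$ for all $n$, then
\begin{align}
\|T\|_{L^p(\T)\to L^p(\T)}&\lesssim_p R^{1/p},\qquad 1<p\le2,\label{up1}\\
\|T\|_{L^p(\T)\to L^p(\T)}&\lesssim_p R^{1/2},\qquad 2\le p<\infty.\label{up2}
\end{align}
For every $r$ there is a sequence with $|a_n|\le r$ such that, for all $1<p\le 2$,
\begin{equation}\label{low}
\|T\|_{L^p(\T)\to L^p(\T)}\gtrsim R^{1/2}\quad\text{and}\quad
\|T\|_{L^p(\T)\to L^p(\T)}\gtrsim_p R^{1/p}.
\end{equation}
\end{theorem}

Theorem 1 of \cite{M} consists of \eqref{up1} with $R$ in place of $R^{1/p}$, of \eqref{up2}, and of the first inequality in \eqref{low}. (The summand $1$ in $R$ matters only for small $r$, where it is needed because $T$ has norm at least $1$.) Thus Theorem \ref{compact} determines the order of growth for $1<p<2$, which was left open there. We do not determine it for $p>2$.

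\begin{theorem}\label{stolz}
If $|1-a_n|\le\Gamma(1-|a_n|)$ for all $n$, then
\[
\|T\|_{L^p(\T)\to L^p(\T)}\lesssim_{p,\Gamma}1,\qquad 1<p<\infty.
\]
\end{theorem}

Theorem 2 of \cite{M} is the case $p=2$ for points in the triangle with vertices $1$ and $(1\pm i)/2$. By convexity of $a\mapsto|1-a|+3|a|$, such points satisfy our hypothesis with $\Gamma=3$.

The difficulty in both theorems is a Carleson theorem for the nonlinear phases of $B_n$ at small scales. In \cite{M} it is obtained by modifying Zorin-Kranich's proof \cite{ZK} of the polynomial Carleson theorem of Lie \cite{Lie}. Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST} later gave a complete axiomatic treatment of this method, with a proof of about forty pages based on tiles, antichains and forests.

The work closest to ours is that of Fragkos and Krause \cite{FK1,FK2}, who treat linear and polynomial phases by a much shorter Calder\'on-Zygmund argument. They group the scales by the size of a local Fourier coefficient, discard logarithmically many scales in each group, and replace the modulation by a selected representative on the remaining ones. Subsection \ref{dyadicsec} follows this scheme, which has its roots in \cite{Car}; see also \cite{Dem,DP}.

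Our simplification is to run the scheme for Petermichl's dyadic shift \cite{Pet} in place of the Hilbert transform. For each modulation the local coefficients then form a martingale. The main proposition of \cite{FK1}, which uses a packing argument on two grids, kernel error estimates, the John-Nirenberg inequality and a weighted maximal inequality, is replaced by Lemma \ref{jump}. The almost orthogonality argument that counts the representatives is replaced by Lemma \ref{greedy}. No exceptional sets are removed. The devices behind the two lemmas are classical: the first uses the stopping times from the proof of L\'epingle's inequality \cite{PX}, and the second is the energy decrement of matching pursuit and weak regularity \cite{MZ,FrK}.

For the large scales we use the $TT^*$ idea of \cite{M}, written as an identity for nested projections. For the lower bound we space the zeros as in \cite{M}, but test on a reproducing kernel, whose partial sums are explicit. The only results quoted without proof are classical: interpolation theorems, the martingale inequalities \eqref{paley}, the sharp function inequality \eqref{FS}, Hilbert's inequality, and the standard bounds for the Hilbert transform and the maximal function.

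Section 2 proves the Carleson theorem that we need, and Section 3 applies it to Blaschke products. Sections 4 and 5 contain the upper bounds of Theorems \ref{compact} and \ref{stolz}, and Section 6 contains the lower bound.

Constants implied by $\lesssim$, $\gtrsim$ and $\sim$ depend only on the subscripts. For an interval or arc $I$, we denote by $|I|$ its length, by $cI$ its concentric dilate, and by $\langle u\rangle_I$ the mean of $u$ over $I$. We put $p'=p/(p-1)$.

\section{A Carleson theorem for general modulations}

\subsection{General setting}
Let $Hu(x):=\mathrm{p.v.}\int_\R u(x-y)\,dy/y$. The hypothesis of the next theorem says that two modulations can correlate on an interval only if their quotient varies slowly there.

\begin{theorem}\label{general}
Let $J\subset\R$ be a compact interval, $A\ge1$, and $\V$ a finite set of unimodular $C^1$ functions on $3J$. Assume that
\begin{equation}\label{cond}
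\Big|\int_I v\overline w\Big|\cdot\sup_I|(v\overline w)'|\le A
\end{equation}
for all $v,w\in\V$ and all intervals $I\subset3J$. Then, for $1<p<\infty$ and $f$ supported in $J$,
\[
\Big\|\max_{v\in\V}|H(f\overline v)|\Big\|_{L^p(J)}\lesssim_{p,A}\|f\|_{L^p(J)}.
\]
\end{theorem}

The functions $e^{i\xi x}$ satisfy \eqref{cond} with $A=2$, so the Carleson-Hunt theorem is a special case.

We first prove a dyadic version. Fix a half-open interval $I_0$ and an integer $N\ge1$. Let $\D_j$ be the partition of $I_0$ into $2^j$ equal half-open intervals, and let $\D:=\D_0\cup\dots\cup\D_N$. Put
\[
h:=\one_{[0,\frac12)}-\one_{[\frac12,1)},\qquad \tilde h(x):=h(2x)-h(2x-1),
\]
and, for $I=[\alpha,\alpha+t)$, put $h_I(x):=h(\frac{x-\alpha}t)$ and $\tilde h_I(x):=\tilde h(\frac{x-\alpha}t)$. Define
\begin{gather*}
E_ju:=\sum_{I\in\D_j}\langle u\rangle_I\one_I,\qquad
D_ju:=E_ju-E_{j-1}u=\sum_{I\in\D_{j-1}}\langle uh_I\rangle_I\,h_I,\\
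\Delta_ju:=\sum_{I\in\D_{j-1}}\langle uh_I\rangle_I\,\tilde h_I,\qquad
\Delta_{s,t}u:=\sum_{s<j\le t}\Delta_ju,
\end{gather*}
with $\Delta_0:=0$. The dyadic shift is $\Delta_{0,N}$. Since $|\tilde h|=|h|$, we have pointwise
\begin{equation}\label{modulus}
|\Delta_ju|=|E_ju-E_{j-1}u|,\qquad j\ge1.
\end{equation}

For dyadic martingale differences $d_j$ and $1<q<\infty$, the inequalities of Doob and Paley (see \cite{Bur}) state that
\begin{equation}\label{paley}
\Big\|\max_t\Big|\sum_{j\le t}d_j\Big|\Big\|_q\sim_q\Big\|\sum_jd_j\Big\|_q\sim_q\Big\|\Big(\sum_j|d_j|^2\Big)^{1/2}\Big\|_q .
\end{equation}
The $\Delta_ju$ are martingale differences, one generation later than the $D_ju$. Hence \eqref{modulus} and \eqref{paley} give
\begin{equation}\label{shiftbound}
\Big\|\max_{0\le s\le t\le N}|\Delta_{s,t}u|\Big\|_q\lesssim_q\|u\|_q .
\end{equation}

\subsection{Two lemmas about dyadic averages}
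The first lemma shows that the shift is small over any range of scales on which the averages are small. Let $Z_\delta u(x)$ be the maximum of $|\Delta_{s,t}u(x)|$ over the pairs $0\le s\le t\le N$ such that
\begin{equation}\label{window}
|E_ju(x)|\le\delta\quad\text{for all }s\le j\le t .
\end{equation}
An empty maximum is $0$.

\begin{lemma}\label{jump}
For $\delta>0$ and $2\le q<\infty$ we have $\|Z_\delta u\|_q^q\lesssim_q\delta^{q-2}\|u\|_2^2$.
\end{lemma}

\begin{proof}
Put $d_j:=\one_{\{|D_ju|\le2\delta\}}D_ju$. Let $\tau_0:=0$, and let $\tau_{i+1}(x)$ be the first integer $t\in(\tau_i(x),N]$ with
\[
\Big|\sum_{\tau_i(x)<j\le t}d_j(x)\Big|>2\delta,
\]
or $\infty$ if there is none. Define
\[
G_{i,j}:=\{\tau_i<j\le\tau_{i+1},\ |D_ju|\le2\delta\},\qquad
u_i:=\sum_{j=1}^N\one_{G_{i,j}}D_ju .
\]
The stopping rule gives $|u_i|\le4\delta$. The $\tau_i$ are stopping times and $|D_ju|$ is constant on each interval of $\D_{j-1}$, so $G_{i,j}$ is a union of such intervals. Thus the $u_i$ are disjoint parts of the Haar expansion of $u$. It follows that
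\[
\sum_i\|u_i\|_2^2\le\|u\|_2^2,\qquad \Delta_ju_i=\one_{G_{i,j}}\Delta_ju .
\]

Suppose that \eqref{window} holds. Then $d_j(x)=D_ju(x)$ for $s<j\le t$. Moreover, $[s,t]$ contains at most one of the times $\tau_i(x)$, since the averages at two consecutive ones would differ by more than $2\delta$. Hence
$\Delta_{s,t}u(x)=\Delta_{s,t}u_i(x)+\Delta_{s,t}u_{i+1}(x)$ for some $i$. By \eqref{shiftbound},
\[
\|Z_\delta u\|_q^q\lesssim_q\sum_i\|u_i\|_q^q\le(4\delta)^{q-2}\|u\|_2^2 .\qedhere
\]
\end{proof}

The second lemma selects a few modulations that account for all large coefficients. It does not use \eqref{cond}.

\begin{lemma}\label{greedy}
Let $\V$ be a finite set of measurable unimodular functions on $I_0$, let $f\in L^2(I_0)$ and $\delta>0$. There is a finite list of pairs $(I_i,v_i)\in\D\times\V$, $i\ge1$, possibly with repetitions, such that $\sum_i|I_i|\le4\delta^{-2}\|f\|_2^2$ and, for all $I\in\D$ and $v\in\V$,
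\[
|\langle f\overline v\rangle_I|>\delta\quad\Longrightarrow\quad\sum_{i:\,I_i\supset I}|\langle v_i\overline v\rangle_I|>1 .
\]
\end{lemma}

\begin{proof}
Put $\eta:=\delta/2$. Start with $g:=f$ and visit the intervals of $\D$ in order of decreasing length. At $I$, as long as some $w\in\V$ has $|\langle g\overline w\rangle_I|>\eta$, add $(I,w)$ to the list and replace $g$ by $g-\eta\omega w\one_I$, where $\omega=\langle g\overline w\rangle_I/|\langle g\overline w\rangle_I|$. Such a step lowers $\|g\|_2^2$ by
\[
\big(2\eta|\langle g\overline w\rangle_I|-\eta^2\big)|I|\ge\eta^2|I| .
\]
So the process ends, and $\sum_i|I_i|\le\eta^{-2}\|f\|_2^2$.

When we leave $I$, we have $f=g+\eta\sum_{I_i\supset I}\omega_iv_i$ on $I$, and $|\langle g\overline v\rangle_I|\le\eta$ for every $v\in\V$. Hence $|\langle f\overline v\rangle_I|\le\eta+\eta\sum_{I_i\supset I}|\langle v_i\overline v\rangle_I|$.
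\end{proof}

\subsection{The dyadic estimate}\label{dyadicsec}

\begin{prop}\label{dyadic}
Let $\V$ be as in Theorem \ref{general} and let $I_0\subset3J$. Then, for $1<p<\infty$,
\[
\Big\|\max_{v\in\V}|\Delta_{0,N}(f\overline v)|\Big\|_{L^p(I_0)}\lesssim_{p,A}\|f\|_{L^p(I_0)} .
\]
\end{prop}

\begin{proof}
By the Marcinkiewicz theorem in its restricted form \cite[Chapter V, \S3]{SW}, a sublinear operator that satisfies $L^p$ bounds on indicator functions for all $1<p<\infty$ is bounded on all these spaces, with norms controlled by those bounds. So let $f=\one_F$ with $F\subset I_0$, and fix $q>\max(p,3p')$.

For each $\delta\in\{\frac12,\frac14,\dots\}$ take the list of Lemma \ref{greedy} and put
\[
K_\delta:=\sum_i\one_{I_i},\qquad
W_\delta:=\max_iZ_{3\delta}(f\overline{v_i}\one_{I_i}),\qquad
U_\delta:=\delta(K_\delta/\delta^2)^{1/q}+W_\delta .
\]
Since $|f|\le1$, the two lemmas give
\begin{equation}\label{Ubound}
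\|U_\delta\|_q^q\lesssim_q\delta^{q-2}\sum_i|I_i|\lesssim\delta^{q-4}|F| .
\end{equation}
Let $f^*:=\max_{j\le N}E_jf$. We claim that, for all $x\in I_0$ and $v\in\V$,
\begin{equation}\label{pointwise}
|\Delta_{0,N}(f\overline v)(x)|\lesssim_{q,A}\sum_{\delta<f^*(x)}U_\delta(x).
\end{equation}
This suffices. Indeed, $|\{f^*>\delta\}|\le|F|/\delta$, so H\"older's inequality and \eqref{Ubound} give
\[
\|\one_{\{f^*>\delta\}}U_\delta\|_p\le(|F|/\delta)^{\frac1p-\frac1q}\|U_\delta\|_q\lesssim_q\delta^{\frac1{p'}-\frac3q}|F|^{\frac1p},
\]
which is summable over $\delta$.

To prove \eqref{pointwise}, fix $x$ and $v$ and put $u:=f\overline v$. The numbers
\[
\mu_j:=\max_{0\le l\le j}|E_lu(x)|,\qquad 0\le j\le N,
\]
are nondecreasing and at most $f^*(x)\le1$. If $\mu_j=0$, then $\Delta_ju(x)=0$. The other indices fall into the blocks $\{j:\delta<\mu_j\le2\delta\}$. Let $\{s,\dots,t\}$ be a nonempty block. Then $\delta<f^*(x)$ and
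\begin{equation}\label{block}
|E_su(x)|>\delta,\qquad |E_ju(x)|\le2\delta\quad\text{for }0\le j\le t .
\end{equation}
It remains to bound $|\sum_{j=s}^t\Delta_ju(x)|$ by a multiple of $U_\delta(x)$.

Let $I\in\D_s$ contain $x$, and put $K:=K_\delta(x)$. By \eqref{block} and Lemma \ref{greedy}, we have $K\ge1$, and there is an $i$ with $I_i\supset I$ and $|\langle v_i\overline v\rangle_I|\ge1/K$. By \eqref{cond}, $|(v_i\overline v)'|\le AK/|I|$ on $I$. Put
\[
c:=v_i(x)\overline{v(x)},\qquad \tilde u:=cf\overline{v_i}\one_{I_i},\qquad m:=\lceil\log_2(AK/\delta)\rceil .
\]
On $I$ we have $|u-\tilde u|\le|v_i\overline v-c|$, and therefore
\begin{equation}\label{close}
|E_j(u-\tilde u)(x)|\le AK2^{s-j}\le\delta2^{s+m-j},\qquad s\le j\le N .
\end{equation}

By \eqref{modulus} and \eqref{block}, the indices $j\le s+m$ of the block contribute at most $4\delta(m+1)$. Suppose that there are others, that is, $s+m<t$. By \eqref{block} and \eqref{close}, $|E_j\tilde u(x)|\le3\delta$ for $s+m\le j\le t$. Hence
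\[
|\Delta_{s+m,t}\tilde u(x)|\le W_\delta(x).
\]
By \eqref{modulus} and \eqref{close},
\[
|\Delta_{s+m,t}(u-\tilde u)(x)|\le\sum_{j>s+m}3\delta2^{s+m-j}=3\delta .
\]
So the block contributes at most $(4m+7)\delta+W_\delta(x)$. Since $4m+7\lesssim_{q,A}(K/\delta^2)^{1/q}$, this proves \eqref{pointwise}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
We average over grids, following \cite{Pet}. By scaling, let $|J|=1$. Since $\V$ is finite and $H$ is bounded on $L^p$, we may assume that $f$ is smooth and supported in the interior of $J$. Then $u:=f\overline v\in C_c^1(\R)$ for each $v\in\V$.

Let $\kappa(y):=\int\tilde h(y+z)h(z)\,dz$. This function is bounded by $1$ and supported in $[-1,1]$. It is odd, because $\tilde h$ is even and $h$ is odd about $\frac12$. Also
\[
\int_0^1\kappa=\int_0^1h(z)\Big(\int_z^1\tilde h\Big)dz=-\frac18 .
\]
For $I=[\alpha,\alpha+t)$, Fubini's theorem gives
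\[
\int_\R\langle uh_I\rangle_I\,\tilde h_I(x)\,d\alpha=\int_\R u(x-y)\kappa(y/t)\,dy .
\]
Write $\Delta^{\alpha,\lambda}_{0,N}$ for the shift with $I_0=[\alpha,\alpha+\lambda)$. As $\D_j$ consists of $2^j$ intervals of length $t=2^{-j}\lambda$, we obtain
\begin{align*}
\int_{1/2}^1\int_\R\Delta_{0,N}^{\alpha,\lambda}u(x)\,\frac{d\alpha\,d\lambda}{\lambda^2}
&=\int_\R u(x-y)\int_{2^{-N}}^1\kappa(y/t)\,\frac{dt}{t^2}\,dy\\
&=\int_\R\frac{u(x-y)}y\Big(\int_0^{2^N|y|}\kappa-\int_0^{|y|}\kappa\Big)dy .
\end{align*}
The first of the two terms tends to $-\frac18Hu(x)$ as $N\to\infty$: pair $y$ with $-y$ and use dominated convergence. The second is at most $\|f\|_1\le\|f\|_p$ in modulus.

For $x\in J$, only intervals $I_0$ that meet $J$ contribute on the left. They lie in $3J$, and their endpoints $\alpha$ lie in a fixed interval of length $2$. Take the maximum over $v$. The theorem now follows from Fatou's lemma, Minkowski's inequality and Proposition \ref{dyadic}. \qed

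\section{Partial sums and M\"obius phases}

We identify $\T$ with $\R/2\pi\mathbb Z$ and write $f(x)$ for $f(e^{ix})$.

\subsection{The partial sum operator}
The orthogonal projection of $L^2(\T)$ onto $H^2$ is
\begin{equation}\label{riesz}
Pf(x)=\frac{f(x)}2+\frac1{2\pi}\,\mathrm{p.v.}\int_{-\pi}^\pi\frac{f(y)\,dy}{1-e^{i(x-y)}},
\end{equation}
and the orthogonal projection onto $B_nH^2$ is $Q_nf:=B_nP(\overline{B_n}f)$. The function $(1-\overline az)^{-1}$ is the reproducing kernel of $H^2$ at $a$, so it spans the orthogonal complement in $H^2$ of the functions vanishing at $a$. Multiplying by $B_n$, we see that $\phi_n$ is a unit vector spanning $B_nH^2\ominus B_{n+1}H^2$. This gives the well-known identities (cf.\ \cite{CP})
\begin{equation}\label{proj}
S_n=Q_0-Q_n,\qquad Q_mQ_n=Q_{\max(m,n)},
\end{equation}
which extend to $L^p$ by continuity. By monotone convergence, upper bounds for $T$ follow from bounds, uniform in $N$, for
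\[
\CC f:=\max_{0\le n\le N}|Q_nf|=\max_{0\le n\le N}|P(\overline{B_n}f)| .
\]
These in turn are equivalent to uniform bounds for the linear operators
\begin{equation}\label{lin}
L:=\sum_{n=0}^N\one_{\Omega_n}Q_n,
\end{equation}
where $(\Omega_n)$ runs over the measurable partitions of $\T$.

\subsection{A lemma about M\"obius phases}

\begin{lemma}\label{local}
Let $J\subset\T$ be an arc with $|J|\le1$ such that $|z-a_n|\ge|J|$ for all $z\in3J$ and all $n$. Then
\[
\|\CC(\one_Jf)\|_{L^p(J)}\lesssim_p\|f\|_{L^p(J)},\qquad 1<p<\infty .
\]
\end{lemma}

\begin{proof}
For $m<n$ write $B_n\overline{B_m}=e^{i\psi}$ on the circle. Logarithmic differentiation gives
\begin{equation}\label{phase}
\psi'(x)=\sum_{m<j\le n}\frac{1-|a_j|^2}{|e^{ix}-a_j|^2}.
\end{equation}
Each summand is positive, and its logarithmic derivative has modulus at most $2/|e^{ix}-a_j|$. Hence $|\psi''|\le2\psi'/|J|$ on $3J$. For an interval $I\subset3J$ it follows that $\sup_I\psi'\le e^6\inf_I\psi'$. Integration by parts gives
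\[
\Big|\int_Ie^{i\psi}\,dx\Big|\le\frac2{\inf_I\psi'}+\int_I\frac{|\psi''|}{(\psi')^2}\,dx\le\frac8{\inf_I\psi'} .
\]
So $\V=\{B_0,\dots,B_N\}$ satisfies \eqref{cond} with $A=8e^6$.

For $|t|\le1$ we have $(1-e^{it})^{-1}=i/t+O(1)$. By \eqref{riesz}, $|Pu|\lesssim|u|+|Hu|+\|u\|_1$ on $J$ whenever $u$ is supported in $J$, where we regard $J$ as an interval of $\R$. Now apply Theorem \ref{general}.
\end{proof}

\section{Upper bound for Theorem \ref{compact}}

\subsection{Small scales}
Divide $\T$ into $\lceil6\pi/(1-r)\rceil$ arcs $I$ of equal length $\ell$, so that $(1-r)/6\le\ell\le(1-r)/3$. Split the operator \eqref{lin} into
\begin{equation}\label{split}
\Ls:=\sum_I\one_IL\one_{3I},\qquad \Ll:=\sum_I\one_IL\one_{\T\setminus3I}.
\end{equation}
Lemma \ref{local} applies to each arc $J=3I$, and these arcs have bounded overlap. Therefore
\begin{equation}\label{small}
\|\Ls f\|_p^p\lesssim_p\sum_I\|f\|^p_{L^p(3I)}\lesssim\|f\|_p^p,\qquad1<p<\infty .
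\end{equation}

\subsection{All scales: $p\le2$}
Let $\rho(t):=|t|^{-1}\one_{\{\ell\le|t|\le\pi\}}$, regarded as a function on $\T$. Then $\|\rho\|_1\lesssim R$ and $\|\rho\|_2\lesssim\ell^{-1/2}$. By \eqref{riesz}, $|\Ll f|\lesssim\rho*|f|$, so
\begin{equation}\label{large}
\|\Ll\|_{L^1\to L^1}\lesssim R,\qquad\|\Ll\|_{L^2\to L^\infty}\lesssim\ell^{-1/2}.
\end{equation}
The second bound and \eqref{small} show that $\one_IL$, and hence $L^*\one_I$, has norm $\lesssim1$ on $L^2$ for each arc $I$ of the partition.

By \eqref{proj},
\[
LL^*=\sum_{m,n}\one_{\Omega_m}Q_{\max(m,n)}\one_{\Omega_n}.
\]
The sets $\Omega_m\times\Omega_n$ are disjoint, so off the diagonal the kernel of $LL^*$ has modulus $|1-e^{i(x-y)}|^{-1}$. We expand $\|L^*g\|_2^2$ over pairs of arcs. For equal or adjacent arcs we use the Cauchy-Schwarz inequality, and for the other pairs we use the kernel bound:
\begin{align*}
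\|L^*g\|_2^2&=\sum_{I,I'}\langle L^*\one_Ig,L^*\one_{I'}g\rangle\\
&\lesssim\sum_I\|L^*\one_Ig\|_2^2+\langle\rho*|g|,|g|\rangle\lesssim R\|g\|_2^2 .
\end{align*}
This is the case $p=2$. By \eqref{small}, it also gives $\|\Ll\|_{L^2\to L^2}\lesssim R^{1/2}$. Riesz-Thorin interpolation with the first bound in \eqref{large} yields $\|\Ll\|_{L^p\to L^p}\lesssim R^{1/p}$ for $1<p<2$. Together with \eqref{small}, this proves \eqref{up1}.

\subsection{All scales: $p>2$}
Let $M$ be the Hardy-Littlewood maximal operator on $\T$, and let
$g^\#(x):=\sup_{I\ni x}\inf_{c\in\mathbb C}\langle|g-c|\rangle_I$, where $I$ runs over all arcs. The Fefferman-Stein inequality (see \cite{FS} and \cite[Chapter 5, \S7]{BS}) states that
\begin{equation}\label{FS}
\|g\|_p\lesssim_p\|g^\#\|_p+\|g\|_1,\qquad g\in L^p(\T),\quad 1<p<\infty .
\end{equation}

Let $I$ be an arc with center $x_0$, and put $f_1:=\one_{2I}f$ and $f_2:=f-f_1$. For $x\in I$ and $y\notin2I$, the kernel in \eqref{riesz} changes by $O(|I|\,|e^{ix_0}-e^{iy}|^{-2})$ when $x$ is replaced by $x_0$. Since $|B_n|=1$, it follows that
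\[
|\CC f(x)-\CC f_2(x_0)|\lesssim\CC f_1(x)+\inf_IMf,\qquad x\in I .
\]
Averaging over $I$ and applying the $L^2$ bound to $f_1$, we get
\[
(\CC f)^\#\lesssim R^{1/2}\big(M(|f|^2)\big)^{1/2}.
\]
Also $\|\CC f\|_1\lesssim R^{1/2}\|f\|_2$. As $M$ is bounded on $L^{p/2}$, inequality \eqref{FS} gives \eqref{up2}. \qed

\section{Proof of Theorem \ref{stolz}}

For $z\in\T$ the hypothesis gives
\[
|z-1|\le|z-a_n|+\Gamma(1-|a_n|)\le(1+\Gamma)|z-a_n| .
\]
Cut $[-\pi,\pi]\setminus\{0\}$ at the points $\pm\pi(1+\epsilon)^{-k}$, $k\ge0$. The resulting arcs satisfy $|I|=\epsilon\dist(I,0)$. Choose $\epsilon$ small in terms of $\Gamma$. Then the arcs $3I$ have length at most $1$ and bounded overlap, and
\[
|e^{ix}-1|\ge\tfrac2\pi(\epsilon^{-1}-4)|I|\ge3(1+\Gamma)|I|,\qquad x\in9I .
\]
So Lemma \ref{local} applies to each $J=3I$. If we define \eqref{split} with this partition, then \eqref{small} holds again.

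Let $x,y\in[-\pi,\pi]$, with $x$ in $I$ and $y$ outside the arc $3I$. Then $|e^{ix}-e^{iy}|\gtrsim|I|\gtrsim_\Gamma|x|$. Also $|y|\lesssim|e^{iy}-1|\le|e^{ix}-e^{iy}|+|x|$. Hence
\[
|\Ll f(x)|\lesssim_\Gamma\int_{-\pi}^\pi\frac{|f(y)|}{|x|+|y|}\,dy .
\]
By Hilbert's inequality, the operator on the right is bounded on $L^p$ for $1<p<\infty$. \qed

\section{Lower bound for Theorem \ref{compact}}

Since $T\phi_0=|\phi_0|$, the norm of $T$ is at least $1$. We may therefore assume that $\epsilon:=1-r$ is below a small absolute constant. Then $n:=2\lceil24/(\epsilon R)\rceil$ satisfies
\begin{equation}\label{nchoice}
\frac{48}R\le n\epsilon\le\frac{50}R\le1,\qquad\log\frac n2\ge\frac R2 .
\end{equation}
Take $a_k:=re^{2\pi ik/n}$ for $k\ge1$, and let $f:=S_n1$ be the $n$th partial sum of the constant function. As $P\overline{B_k}$ is the constant $\overline{B_k(0)}$, where $B_k(0)$ is the value at the center of the disc, \eqref{proj} gives
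\[
S_kf=S_k1=1-w_k,\qquad w_k:=\overline{B_k(0)}B_k,\qquad0\le k\le n .
\]

With $\sigma:=r^n$ we have $B_n(z)=(z^n-\sigma)/(1-\sigma z^n)$, and so
\[
f=\frac{1-\sigma^2}{1-\sigma z^n}.
\]
Now $1-\sigma\le n\epsilon\lesssim1/R$, and $|1-\sigma e^{it}|\gtrsim1-\sigma+|t|$ for $|t|\le\pi$. Hence, for $1<p\le2$,
\[
\|f\|_p^2\le\|f\|_2^2=1-\sigma^2\lesssim\frac1R,\qquad\|f\|_p^p\lesssim_p1-\sigma\lesssim\frac1R .
\]
Both inequalities in \eqref{low} will therefore follow from
\begin{equation}\label{half}
Tf(x)\ge\tfrac12\qquad\text{for }\pi\le x<2\pi .
\end{equation}

Fix such an $x$ and put $t_k:=x-2\pi k/n$. At the point $e^{ix}$ we have
\[
\frac{w_k}{w_{k-1}}=r\,\frac{r-e^{it_k}}{1-re^{it_k}}=re^{-i\alpha(t_k)},\qquad
\alpha(t):=\int_t^\pi\frac{1-r^2}{|e^{iy}-r|^2}\,dy .
\]
Indeed, $(r-e^{it})/(1-re^{it})$ equals $1$ at $t=\pi$, and the derivative of its argument is given by \eqref{phase} with a single factor. For $0\le t\le\pi$ we have $0\le\alpha(t)\le\pi$ and
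\[
\alpha(t)\ge\int_t^\pi\frac{\epsilon\,dy}{(y+\epsilon)^2}\ge\frac\epsilon{t+\epsilon}-\epsilon .
\]
Let $m:=\lfloor nx/(2\pi)\rfloor$, so that $n/2\le m<n$. If $k=m+1-j$ with $1\le j\le n/2$, then $0\le t_k\le2\pi j/n\le\pi$ and $t_k+\epsilon\le8j/n$. By \eqref{nchoice},
\begin{equation}\label{turn}
\sum_{m-n/2<k\le m}\alpha(t_k)\ge\frac{n\epsilon}8\log\frac n2-n\epsilon\ge2 .
\end{equation}

Suppose that \eqref{half} fails at $x$. Then $|1-w_k|<\frac12$ at $e^{ix}$ for $0\le k\le n$, so $w_k$ has an argument $\beta_k\in(-\frac\pi6,\frac\pi6)$. For the indices in \eqref{turn}, the numbers $\beta_{k-1}-\beta_k\in(-\frac\pi3,\frac\pi3)$ and $\alpha(t_k)\in[0,\pi]$ are congruent modulo $2\pi$, and hence equal. The sum in \eqref{turn} then telescopes to a number less than $\frac\pi3<2$. This contradiction proves \eqref{half}. \qed

\end{document}
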